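\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\begin{center}
{\bf\large A SHORT PROOF OF THE SPECTRAL CHARACTERIZATION FOR FUNCTIONAL-DIFFERENTIAL PENCILS WITH TWO DELAYS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Buterin, Malyugina and Shieh described all pairs of sequences that are the spectra of two
boundary value problems for a second-order pencil with two constant delays. We prove their theorem, under the
same assumptions, without transformation operators, Hadamard's factorization or Riesz bases. Two combinations
of the characteristic functions are Fourier transforms from which the coefficients can be read off, and one
rough estimate of an infinite product serves for both necessity and sufficiency. The argument also gives
uniqueness and a reconstruction algorithm.

\bigskip
{\large\bf 1. Introduction and main results}
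\bigskip

Inverse spectral theory for equations with delay has developed mainly around the equation
$$
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
$$
in which $q$ vanishes on $(0,a).$ Two spectra determine $q$ when $a\ge\pi/2$ (see \cite{BY19} and its
references). The range was extended to $a\ge2\pi/5$ in \cite{BoY18} and, for a Robin condition, in
\cite{VPV19}. For $\pi/3\le a<2\pi/5,$ a part of $q$ is still determined \cite{DV19}, but the whole of it in
general is not \cite{DB21}.

Two complete spectra contain more information than is needed, so asymptotics alone cannot describe them. In
\cite{BY19}, this difficulty was met by passing to subspectra. A description of the complete spectra was found
by Buterin, Malyugina and Shieh \cite{BMS}, who treated the more general pencil
\begin{equation}\label{eq}
y''(x)+\rho^2y(x)=q_0(x)y(x-a_0)+2\rho q_1(x)y(x-a_1),\quad 0<x<\pi.
\end{equation}
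Our aim is a simpler proof of their result. We keep their assumptions throughout:
\begin{equation}\label{del}
\frac\pi3\le a_0<\pi,\qquad \frac\pi2\le a_1<\pi,\qquad a_0+a_1\ge\pi,
\end{equation}
the coefficients are complex-valued, $q_\nu=0$ on $(0,a_\nu),$ and
\begin{equation}\label{class}
q_0\in L_2(a_0,\pi),\qquad q_1\in W_2^1[a_1,\pi],\qquad \int_{a_1}^\pi q_1(x)\,dx=0.
\end{equation}

For $j=0,1,$ let ${\cal L}_j(q_0,q_1)$ be the problem for (\ref{eq}) with the conditions
$y(0)=y^{(j)}(\pi)=0.$ Let $S(x,\rho)$ solve (\ref{eq}) with $S(0,\rho)=0,$ $S'(0,\rho)=1.$ The spectrum of
${\cal L}_j(q_0,q_1)$ consists of the zeros, with their multiplicities, of the entire {\it characteristic
function} $\Delta_j(\rho)=S^{(j)}(\pi,\rho).$ We write ${\mathbb Z}_0={\mathbb Z}\setminus\{0\},$
${\mathbb Z}_1={\mathbb Z},$ $\rho^0_{n,j}=n-j/2$ and $b_\nu=\pi-a_\nu.$

\medskip
{\bf Theorem 1.} {\it For $j=0,1,$ the spectrum of ${\cal L}_j(q_0,q_1)$ can be numbered as
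$\{\rho_{n,j}\}_{n\in{\mathbb Z}_j}$ so that
\begin{equation}\label{as}
\rho_{n,j}=\rho^0_{n,j}+\frac{\omega\cos\rho^0_{n,j}a_0+\alpha_j\sin\rho^0_{n,j}a_1}{\pi n}
+\frac{\varkappa_{n,j}}n,\quad n\ne0,\qquad \{\varkappa_{n,j}\}\in l_2,
\end{equation}
where
\begin{equation}\label{const}
\omega=\frac12\int_{a_0}^\pi q_0(x)\,dx,\qquad \alpha_j=\frac{q_1(a_1)+(-1)^jq_1(\pi)}2.
\end{equation}
The characteristic functions are given by
\begin{equation}\label{prod}
\Delta_j(\rho)=\pi^{1-j}\prod_{n\in{\mathbb Z}_j}\frac{\rho_{n,j}-\rho}{\rho^0_{n,j}}
\exp\Big(\frac\rho{\rho^0_{n,j}}\Big).
\end{equation}}

Any two sequences of the form (\ref{as}) determine the constants in it. Indeed, with
$\gamma_{n,j}=\pi n(\rho_{n,j}-\rho^0_{n,j}),$ we have
\begin{equation}\label{mean}
\omega=\lim_{N\to\infty}\frac1N\sum_{0<|n|\le N}\gamma_{n,0}\cos na_0,\qquad
\alpha_j=\lim_{N\to\infty}\frac1N\sum_{0<|n|\le N}\gamma_{n,j}\sin\rho^0_{n,j}a_1,
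\end{equation}
because the squares of these cosines and sines have mean value $1/2,$ while their products are odd in
$\rho^0_{n,j}.$ Two numberings obeying (\ref{as}) agree for large $|n|,$ so they give the same constants and
the same products (\ref{prod}).

\medskip
{\bf Inverse Problem 1.} Recover $q_0$ and $q_1$ from the spectra of ${\cal L}_0(q_0,q_1)$ and
${\cal L}_1(q_0,q_1).$

\medskip
To any entire functions $\Delta_0,\Delta_1$ and any complex numbers $\omega,\alpha_0,\alpha_1$ we attach
\begin{equation}\label{theta}
\begin{aligned}
\theta_0(\rho)&=\rho^2\Delta_0(\rho)-\rho\sin\rho\pi+\omega\cos\rho b_0-\alpha_0\sin\rho b_1,\\
\theta_1(\rho)&=\rho\Delta_1(\rho)-\rho\cos\rho\pi-\omega\sin\rho b_0-\alpha_1\cos\rho b_1,
\end{aligned}
\end{equation}
\begin{equation}\label{g}
g_{j,\nu}(\rho)=\theta_j(\rho)+(-1)^{j+\nu}\theta_j(-\rho),\quad j,\nu=0,1.
\end{equation}
The main theorem is the following.

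\medskip
{\bf Theorem 2.} {\it Let $a_0\ge2\pi/5.$ Complex sequences $\{\rho_{n,j}\}_{n\in{\mathbb Z}_j},$ $j=0,1,$ are
the spectra, numbered as in Theorem~1, of the problems ${\cal L}_j(q_0,q_1)$ for some pair $(q_0,q_1)$
obeying (\ref{class}) if and only if

(i) they satisfy (\ref{as}) with some $\omega,\alpha_0,\alpha_1\in{\mathbb C};$

(ii) each function $g_{j,\nu},$ formed from these numbers and the products (\ref{prod}), has exponential type
at most $\pi-a_\nu.$

Such a pair $(q_0,q_1)$ is unique.}

\medskip
Both theorems belong to \cite{BMS}, where the characterization is Theorem~4; only the proof is new. The
original proof constructs a transformation operator, differentiates its kernels, solves the resulting system
piece by piece, and verifies by further integral identities that the constructed pencil has the prescribed
constants. It also needs an integral representation of the products (\ref{prod}), obtained from estimates of
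conditionally convergent series. Buterin \cite{B22} later established such representations for a general
class of functions, using Hadamard's factorization and the Levin--Golovin theorem on Riesz bases (see also the
earlier paper \cite{LO}). His results were applied in \cite{BD22} to prove an analog of Theorem~2 for Dirac
operators with delay.

We use none of these results. Three observations take their place. First, the functions
$g_{1,\nu}+ig_{0,\nu}$ are the Fourier transforms of $q_1'$ and of $q_0$ plus a quadratic term, and that term
is removed by one subtraction. Second, the same two functions determine the constants, so nothing has to be
verified afterwards. Third, at a zero of $\Delta_j$ the value of $\theta_j$ is elementary, and a rough growth
bound carries this value over to the nearby point $\rho^0_{n,j}.$ Besides textbook complex and Fourier
analysis, we need only the Paley--Wiener theorem.

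Several ingredients have predecessors. The combination $\Delta_1+i\rho\Delta_0$ is the characteristic function
of a Regge-type problem; it occurs for equations with delay in \cite{I18} and in Appendix~B of \cite{BMS}.
The reason for the threshold $2\pi/5$ was found in \cite{BoY18,VPV19}. The separation of $q_0$ from $q_1$ and
identities equivalent to (\ref{origin}) below appear in \cite{BMS}. Substituting the zeros into the
characteristic function is the usual route to their asymptotics, and in \cite{B22} it supplies interpolation
data. Our passage from samples to integrals is a special case of a theorem of Plancherel and P\'olya (see
\cite[Chapter~10]{Boas}), which we prove by the standard multiplier device.

Section~2 computes the two Fourier transforms, and Section~3 solves the equation for $q_0.$ Section~4 contains
the product estimate and the proof of Theorem~1. Theorem~2 is proved in Section~5. Appendix~A, which is not
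needed for the main theorem, derives the uniqueness results of \cite{BMS} for $a_0<2\pi/5.$

\bigskip
{\large\bf 2. Characteristic functions}
\bigskip

Let $PW_b$ be the space of entire functions of exponential type at most $b$ that are square integrable on
${\mathbb R}.$ By the Paley--Wiener theorem \cite[Chapter~6]{Boas}, its elements are exactly the integrals
$\int_{-b}^bw(y)e^{i\rho y}\,dy$ with $w\in L_2(-b,b).$ Put
$$
e_\nu(x,\rho)=e^{i\rho(\pi+a_\nu-2x)},\quad \nu=0,1.
$$
The substitution $y=\pi+a_\nu-2x$ shows that $w\mapsto\int_{a_\nu}^\pi w(x)e_\nu(x,\rho)\,dx$ is a bijection
of $L_2(a_\nu,\pi)$ onto $PW_{b_\nu}.$ We shall work with the functions
\begin{equation}\label{G}
G_\nu(\rho)=g_{1,\nu}(\rho)+ig_{0,\nu}(\rho),\quad \nu=0,1.
\end{equation}

{\bf Lemma 1.} {\it For arbitrary entire $\Delta_0,\Delta_1$ and complex $\omega,\alpha_0,\alpha_1,$ the pair
$(G_0,G_1)$ determines all five of these objects. Moreover, $G_\nu\in PW_{b_\nu}$ if and only if
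$g_{0,\nu},g_{1,\nu}\in PW_{b_\nu}.$}

\medskip
{\it Proof.} One summand in (\ref{G}) is even and the other is odd, so they are the even and odd parts of
$G_\nu.$ This proves the second assertion and shows that $(G_0,G_1)$ determines
$\theta_j=(g_{j,0}+g_{j,1})/2.$ By (\ref{theta}),
\begin{equation}\label{origin}
\theta_0(0)=\omega,\qquad \theta_0'(0)=-\alpha_0b_1,\qquad \theta_1(0)=-\alpha_1.
\end{equation}
Hence the constants are determined, and then (\ref{theta}) gives $\Delta_0$ and $\Delta_1.$ $\hfill\Box$

\medskip
Consider the triangle $T=\{(s,t):a_0<s<t-a_0,\ t<\pi\}$ and the interval $J=(3a_0/2,\pi-a_0/2);$ both are
empty if $a_0\ge\pi/2.$ With $\chi$ denoting an indicator function, define for $q\in L_2(a_0,\pi)$
\begin{equation}\label{V}
(Vq)(x)=\iint_T k(x,s,t)q(s)q(t)\,ds\,dt,\qquad
k(\,\cdot\,,s,t)=\chi_{(s+\frac{a_0}2,\,t-\frac{a_0}2)}-\chi_{(\frac{3a_0}2,\,t-s+\frac{a_0}2)}.
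\end{equation}
For $(s,t)\in T,$ both intervals in (\ref{V}) lie in $J.$ Thus $Vq$ is bounded and vanishes outside $J.$

\medskip
{\bf Lemma 2.} {\it For the characteristic functions of the problems ${\cal L}_j(q_0,q_1)$ and the constants
(\ref{const}), we have
\begin{equation}\label{F}
G_0(\rho)=i\int_{a_0}^\pi(q_0+Vq_0)(x)e_0(x,\rho)\,dx,\qquad
G_1(\rho)=\int_{a_1}^\pi q_1'(x)e_1(x,\rho)\,dx.
\end{equation}}

{\it Proof.} Let $\rho\ne0,$ and put $f_\nu(t)=(2\rho)^\nu q_\nu(t)S(t-a_\nu,\rho)$ for $t>a_\nu$ and
$f_\nu(t)=0$ otherwise. Variation of constants gives
\begin{equation}\label{S}
S(x,\rho)=\frac{\sin\rho x}\rho+\int_0^x\frac{\sin\rho(x-t)}\rho\,(f_0+f_1)(t)\,dt.
\end{equation}
In particular, $S(x,\rho)=\rho^{-1}\sin\rho x$ for $x\le\min\{a_0,a_1\}.$ By (\ref{del}), we have
$t-a_1\le\min\{a_0,a_1\}$ and $t-a_0\le\min\{2a_0,a_1\}$ for $t\le\pi.$ So $f_1$ is known at once, and one
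application of (\ref{S}) yields $f_0$:
$$
f_1(t)=2q_1(t)\sin\rho(t-a_1),
$$
$$
f_0(t)=q_0(t)\Big(\frac{\sin\rho(t-a_0)}\rho
+\int_0^{t-a_0}\frac{\sin\rho(t-s-a_0)\sin\rho(s-a_0)}{\rho^2}\,q_0(s)\,ds\Big),\quad t>a_0.
$$
Thus $f_0$ is even and $f_1$ is odd in $\rho.$ By (\ref{theta}) and (\ref{S}),
\begin{align*}
\theta_0(\rho)&=\rho\int_0^\pi(f_0+f_1)(t)\sin\rho(\pi-t)\,dt+\omega\cos\rho b_0-\alpha_0\sin\rho b_1,\\
\theta_1(\rho)&=\rho\int_0^\pi(f_0+f_1)(t)\cos\rho(\pi-t)\,dt-\omega\sin\rho b_0-\alpha_1\cos\rho b_1.
\end{align*}
By parity, $g_{j,0}/2$ consists of the terms with $f_0$ and $\omega,$ and $g_{j,1}/2$ of the other terms.
Using (\ref{const}), we obtain
\begin{align}
G_0(\rho)&=2\rho\int_{a_0}^\pi e^{i\rho(\pi-t)}f_0(t)\,dt+2i\omega e^{i\rho b_0},\label{G0}\\
G_1(\rho)&=2\rho\int_{a_1}^\pi e^{i\rho(\pi-t)}f_1(t)\,dt-q_1(a_1)e^{i\rho b_1}+q_1(\pi)e^{-i\rho b_1}.
\label{G1}
\end{align}
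Now use the identity
$$
2e^{i\rho(\pi-t)}\sin\rho(t-a_\nu)=i\big(e_\nu(t,\rho)-e^{i\rho b_\nu}\big).
$$
Since $q_1$ has zero mean, the first term in (\ref{G1}) equals $2i\rho\int_{a_1}^\pi q_1(t)e_1(t,\rho)\,dt.$
Integration by parts cancels the other two terms and gives the formula for $G_1.$ By the same identity, the
part of (\ref{G0}) that is linear in $q_0,$ including the term with $\omega,$ equals
$i\int_{a_0}^\pi q_0(t)e_0(t,\rho)\,dt.$

It remains to treat the quadratic part. The integral of $e_0(\,\cdot\,,\rho)$ over an interval of length $l$
with midpoint $c$ is $e_0(c,\rho)\rho^{-1}\sin\rho l.$ Both intervals in (\ref{V}) have length $t-s-a_0,$ and
at their midpoints $e_0$ takes the values $e^{i\rho(\pi-t)}e^{\mp i\rho(s-a_0)}.$ Therefore
$$
\frac2\rho\,e^{i\rho(\pi-t)}\sin\rho(t-s-a_0)\sin\rho(s-a_0)=i\int_{a_0}^\pi k(x,s,t)e_0(x,\rho)\,dx.
$$
Multiplying by $q_0(s)q_0(t)$ and integrating over $T,$ we see that the quadratic part of (\ref{G0}) is
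$i\int_{a_0}^\pi(Vq_0)(x)e_0(x,\rho)\,dx.$ $\hfill\Box$

\bigskip
{\large\bf 3. Main equation of the inverse problem}
\bigskip

According to (\ref{F}), the only nonlinear step in recovering the pencil is to solve
\begin{equation}\label{main}
q+Vq=u.
\end{equation}

{\bf Lemma 3.} {\it If $a_0\ge2\pi/5,$ then for every $u\in L_2(a_0,\pi)$ equation (\ref{main}) has exactly one
solution in $L_2(a_0,\pi),$ namely $q=u-Vu.$}

\medskip
{\it Proof.} For $(s,t)\in T,$ we have $s<\pi-a_0\le3a_0/2$ and $t>2a_0\ge\pi-a_0/2.$ Hence $Vq$ depends only
on the values of $q$ outside $J.$ The function $u-Vu$ and every solution of (\ref{main}) coincide with $u$
outside $J.$ For each of them, therefore, $Vq=Vu,$ and (\ref{main}) reads $q=u-Vu.$ $\hfill\Box$

\bigskip
{\large\bf 4. Infinite products and asymptotics of the spectra}
\bigskip

Fix $j\in\{0,1\}$ and put
$$
z_n=n-\frac j2,\qquad \sigma(\rho)=\sin\pi\Big(\rho+\frac j2\Big),\qquad
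\Omega=\Big\{\rho:|\rho-z_n|\ge\frac14\ \mbox{ for all }n\in{\mathbb Z}\Big\}.
$$
So $\sigma(\rho)$ is $\sin\rho\pi$ for $j=0$ and $\cos\rho\pi$ for $j=1.$ The set $\Omega$ contains the
circles $|\rho|=N+1/4,$ $N\in{\mathbb N},$ and $|\sigma(\rho)|\ge ce^{\pi|{\rm Im}\,\rho|}$ on $\Omega$ with
some $c>0.$ By Parseval's identity for Fourier integrals and Fourier series,
\begin{equation}\label{pars}
\int_{-\infty}^\infty|F(\rho)|^2\,d\rho=\sum_{n\in{\mathbb Z}}|F(z_n)|^2,\qquad F\in PW_\pi.
\end{equation}

Suppose that $\rho_{n,j}=z_n+\varepsilon_n$ with $\varepsilon_n=O(1/n).$ Then the factors in (\ref{prod}) are
$1+O(n^{-2})$ locally uniformly in $\rho,$ so the product is an entire function whose zeros are exactly the
$\rho_{n,j}.$ The next lemma is used in both directions of Theorem~2.

\medskip
{\bf Lemma 4.} {\it Let $\rho_{n,j}=z_n+\varepsilon_n,$ $n\in{\mathbb Z}_j,$ with $\varepsilon_n=O(1/n).$
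Define $\Delta_j$ by (\ref{prod}) and $\theta_j$ by (\ref{theta}), with any $\omega,\alpha_j\in{\mathbb C}.$
Then

(a) $\rho^{1-j}\Delta_j(\rho)/\sigma(\rho)=1+O(|\rho|^{-3/4})$ as $\rho\to\infty$ in $\Omega;$

(b) $\theta_j(\rho)=O(|\rho|^{1/4})$ as $\rho\to\infty$ along the real line;

(c) (\ref{as}) holds with these $\omega,\alpha_j$ if and only if $\{\theta_j(z_n)\}\in l_2.$}

\medskip
{\it Proof.} When all $\varepsilon_n$ vanish, (\ref{prod}) is Euler's product for $\rho^{j-1}\sigma(\rho).$
Hence
$$
\frac{\rho^{1-j}\Delta_j(\rho)}{\sigma(\rho)}
=\prod_{n\in{\mathbb Z}_j}\Big(1+\frac{\varepsilon_n}{z_n-\rho}\Big),\quad \rho\in\Omega.
$$
The larger of the numbers $|z_n|$ and $|z_n-\rho|$ is at least $|\rho|/2,$ so
$$
\Big|\frac{\varepsilon_n}{z_n-\rho}\Big|\le\frac{C}{|z_n|\,|z_n-\rho|}
\le C\Big(\frac2{|\rho|}\Big)^{3/4}\Big(\frac1{|z_n|^{5/4}}+\frac1{|z_n-\rho|^{5/4}}\Big).
$$
The sum of the last brackets over $n\in{\mathbb Z}_j$ is bounded uniformly in $\rho\in\Omega.$ Now (a) follows
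from the inequality $|\prod(1+x_n)-1|\le\exp(\sum|x_n|)-1.$

Put $h(\rho)=\rho^{2-j}\Delta_j(\rho)-\rho\sigma(\rho).$ By (a), $h(\rho)=O(|\rho|^{1/4})$ in the part of the
strip $|{\rm Im}\,\rho|\le2$ that lies in $\Omega.$ The maximum principle extends this bound to the discs
$|\rho-z_n|<1/4.$ Since $\theta_j-h$ is bounded on ${\mathbb R},$ we get (b).

By Cauchy's estimate, $h'(\rho)=O(|\rho|^{1/4})$ for $|{\rm Im}\,\rho|\le1.$ Hence
$h(z_n)=h(\rho_{n,j})+O(|n|^{-3/4}).$ But $\Delta_j(\rho_{n,j})=0,$ and so
$$
h(\rho_{n,j})=-\rho_{n,j}\sigma(\rho_{n,j})=(-1)^{n+1}\rho_{n,j}\sin\pi\varepsilon_n
=(-1)^{n+1}\pi n\varepsilon_n+O(1/n).
$$
Also, (\ref{theta}) gives $\theta_j(z_n)-h(z_n)=(-1)^n(\omega\cos z_na_0+\alpha_j\sin z_na_1)$ for both values
of $j.$ Altogether,
$$
(-1)^{n+1}\theta_j(z_n)=\pi n\varepsilon_n-\omega\cos z_na_0-\alpha_j\sin z_na_1+O(|n|^{-3/4}).
$$
The remainder belongs to $l_2,$ which proves (c). $\hfill\Box$

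\medskip
{\it Proof of Theorem~1.} Form $\theta_j$ from the characteristic function $\Delta_j$ and the constants
(\ref{const}). By Lemmas~1 and~2, $g_{j,\nu}\in PW_{b_\nu},$ so $\theta_j\in PW_\pi.$ In particular,
$|\theta_j(\rho)|\le Ce^{\pi|{\rm Im}\,\rho|},$ and (\ref{theta}) gives
\begin{equation}\label{rough}
\rho^{1-j}\Delta_j(\rho)=\sigma(\rho)+O\big(|\rho|^{-1}e^{\pi|{\rm Im}\,\rho|}\big),\quad \rho\to\infty.
\end{equation}
Apply Rouch\'e's theorem on the circles $|\rho|=N+1/4$ and $|\rho-z_n|=1/4$ for large $N$ and $|n|.$ It shows
that the zeros of $\Delta_j$ can be written as $\rho_{n,j}=z_n+\varepsilon_n,$ $n\in{\mathbb Z}_j,$ with
$|\varepsilon_n|<1/4$ for large $|n|.$ At these zeros, (\ref{rough}) gives $\sin\pi\varepsilon_n=O(1/n),$
whence $\varepsilon_n=O(1/n).$

Let $\Pi$ be the product in (\ref{prod}) over these zeros. The function $\Delta_j/\Pi$ is entire. By
(\ref{rough}) and Lemma~4(a), it tends to $1$ uniformly on the circles $|\rho|=N+1/4.$ The maximum principle
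yields $\Delta_j=\Pi.$ Finally, $\{\theta_j(z_n)\}\in l_2$ by (\ref{pars}), and Lemma~4(c) gives (\ref{as}).
$\hfill\Box$

\bigskip
{\large\bf 5. Solution of the inverse problem}
\bigskip

{\it Proof of Theorem~2. Necessity.} Theorem~1 gives (i), with the constants (\ref{const}), and identifies the
products (\ref{prod}) with the characteristic functions. Then $g_{j,\nu}\in PW_{b_\nu}$ by Lemmas~1 and~2,
which implies (ii).

{\it Sufficiency.} Assume (i) and (ii). By (ii), the function $\theta_j=(g_{j,0}+g_{j,1})/2$ has exponential
type at most $\pi-\min\{a_0,a_1\}.$ For $0<\delta\le\min\{a_0,a_1\},$ the function
$$
F_\delta(\rho)=\theta_j(\rho)\frac{\sin\delta\rho}{\delta\rho}
$$
therefore has type at most $\pi.$ By Lemma~4(b), it is $O(|\rho|^{-3/4})$ on the real line, so
$F_\delta\in PW_\pi.$ Now (\ref{pars}), condition (i) and Lemma~4(c) give
$$
\int_{-\infty}^\infty|F_\delta(\rho)|^2\,d\rho=\sum_{n\in{\mathbb Z}}|F_\delta(z_n)|^2
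\le\sum_{n\in{\mathbb Z}}|\theta_j(z_n)|^2<\infty.
$$
Letting $\delta\to0$ and using Fatou's lemma, we get $\theta_j\in L_2({\mathbb R})$ for $j=0,1.$ Together with
(ii), this shows that $G_\nu\in PW_{b_\nu}.$ Hence there exist $u\in L_2(a_0,\pi)$ and $p\in L_2(a_1,\pi)$ with
\begin{equation}\label{up}
G_0(\rho)=i\int_{a_0}^\pi u(x)e_0(x,\rho)\,dx,\qquad G_1(\rho)=\int_{a_1}^\pi p(x)e_1(x,\rho)\,dx.
\end{equation}
Put $q_0=u-Vu,$ and let $q_1$ be the primitive of $p$ with zero mean on $(a_1,\pi).$ Extend each $q_\nu$ by
zero to $(0,a_\nu).$ This pair obeys (\ref{class}). By Lemmas~2 and~3, its characteristic functions and its
constants (\ref{const}) produce the same $G_0$ and $G_1$ as in (\ref{up}). By Lemma~1, these characteristic
functions are the products (\ref{prod}). So the given sequences are the spectra.

{\it Uniqueness.} By Theorem~1 and (\ref{mean}), the spectra determine $G_0$ and $G_1.$ By (\ref{F}), they
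determine $q_0+Vq_0$ and $q_1'.$ Lemma~3 then gives $q_0,$ and the zero mean fixes $q_1.$ $\hfill\Box$

\medskip
Since the functions $e^{2inx},$ $n\in{\mathbb Z},$ form an orthogonal basis of $L_2(0,\pi),$ the transforms
(\ref{up}) are inverted by Fourier series. This leads to the following procedure.

\medskip
{\bf Algorithm 1.} {\it Let $a_0\ge2\pi/5,$ and let the two spectra be given.

(i) Find $\omega,\alpha_0,\alpha_1$ from (\ref{mean}), and form $G_0,G_1$ by (\ref{prod}), (\ref{theta}),
(\ref{g}) and (\ref{G}).

(ii) Sum the $L_2$-convergent series
$$
u(x)=\frac1{\pi i}\sum_{n\in{\mathbb Z}}G_0(n)e_0(x,-n),\qquad
p(x)=\frac1\pi\sum_{n\in{\mathbb Z}}G_1(n)e_1(x,-n).
$$

(iii) Put $q_0=u-Vu$ on $(a_0,\pi)$ and $q_1(x)=\alpha_0+\alpha_1+\int_{a_1}^xp(t)\,dt$ on $[a_1,\pi].$}

\bigskip
{\large\bf Appendix A}
\bigskip

The restriction $a_0\ge2\pi/5$ entered only through Lemma~3. For the remaining delays allowed by (\ref{del}),
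we recover Theorems~2 and~3 of \cite{BMS}. In the Sturm--Liouville case they are due to Djuri\'c and
Vladi\v{c}i\'c \cite{DV19}, whose reduction to a Volterra equation we follow. Write $a=a_0$ and
$c=\pi/2+a/4.$

\medskip
{\bf Theorem A.} {\it Let $\pi/3\le a<2\pi/5.$ The two spectra determine $q_1,$ and they determine $q_0$ a.e.
on $(a,3a/2)\cup(\pi-a,2a)\cup(\pi-a/2,\pi).$ If $q_0$ on $(3a/2,c)$ and the number
$\int_c^{\pi-a}q_0(x)\,dx$ are also given, then $q_0$ is determined a.e. on $(a,\pi).$}

\medskip
{\it Proof.} As in Section~5, the spectra determine $q_1$ and $q_0+Vq_0,$ and hence $q_0$ outside $J.$ For
$x\in J,$ the two indicators in (\ref{V}) select the points of $T$ with $t>x+a/2$ and, respectively,
$s<x-a/2$ or $s<t-x+a/2.$ Thus
\begin{equation}\label{Vx}
(Vq)(x)=\int_{x+a/2}^\pi q(t)\,dt\int_{t-x+a/2}^{x-a/2}q(s)\,ds,\quad x\in J.
\end{equation}
If $\pi-a<x<2a,$ then $t>\pi-a/2$ and both inner limits lie in $(a,3a/2).$ So $(Vq_0)(x)$ is known, and the
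first assertion follows.

Suppose that $q_0$ and $\tilde q_0$ share all the data of the second assertion. Then
$d=q_0-\tilde q_0=V\tilde q_0-Vq_0$ vanishes outside $(c,\pi-a)\cup(2a,\pi-a/2),$ and
$\int_a^{\pi-a}d(s)\,ds=0.$ Put $D(y)=\int_y^{\pi-a}|d(s)|\,ds.$

For $2a<x<\pi-a/2,$ we have $t>5a/2\ge\pi-a/2$ in (\ref{Vx}), so $d(t)=0,$ and the lower inner limit lies in
$(a,3a/2).$ Hence
$$
|d(x)|\le C\Big|\int_a^{x-a/2}d(s)\,ds\Big|\le CD(x-a/2).
$$
For $c<x<\pi-a,$ both inner limits lie in $(a,c),$ so the inner integral is the same for $q_0$ and
$\tilde q_0.$ With the preceding estimate, this gives
$$
|d(x)|\le C\int_{x+a/2}^{\pi-a/2}|d(t)|\,dt\le C'D(x).
$$
By Gronwall's inequality, $d=0$ on $(c,\pi-a).$ Then $D=0,$ and $d=0$ on $(2a,\pi-a/2)$ as well.
$\hfill\Box$

\begin{thebibliography}{99}

\bibitem{BY19}
Buterin S.A. and Yurko V.A. {\it An inverse spectral problem for Sturm--Liouville operators with a large
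constant delay}, Anal. Math. Phys. 9 (2019) no.1, 17--27.

\bibitem{BoY18}
Bondarenko N. and Yurko V. {\it An inverse problem for Sturm--Liouville differential operators with deviating
argument}, Appl. Math. Lett. 83 (2018) 140--144.

\bibitem{VPV19}
Vladi\v{c}i\'c V., Pikula M. and Vojvodi\'c B. {\it Inverse spectral problems for Sturm--Liouville operators
with a constant delay less than half the length of the interval and Robin boundary conditions}, Results Math.
(2019) 74:45.

\bibitem{DV19}
Djuri\'c N. and Vladi\v{c}i\'c V. {\it Incomplete inverse problem for Sturm--Liouville type differential
equation with constant delay}, Results Math. (2019) 74:161.

\bibitem{DB21}
Djuri\'c N. and Buterin S. {\it On an open question in recovering Sturm--Liouville-type operators with delay},
Appl. Math. Lett. 113 (2021) 106862.

\bibitem{BMS}
Buterin S.A., Malyugina M.A. and Shieh C.-T. {\it An inverse spectral problem for second-order
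functional-differential pencils with two delays}, Appl. Math. Comput. 411 (2021) 126475. Statements are cited
by their numbers in arXiv:2010.14238.

\bibitem{B22}
Buterin S.A. {\it On the uniform stability of recovering sine-type functions with asymptotically separated
zeros}, Mat. Zametki 111 (2022) no.3, 339--353 (arXiv:2110.00526).

\bibitem{LO}
Levin B.Ya. and Ostrovskii I.V. {\it On small perturbations of the set of zeros of functions of sine type},
Math. USSR-Izv. 14 (1980) no.1, 79--101.

\bibitem{BD22}
Buterin S. and Djuri\'c N. {\it Inverse problems for Dirac operators with constant delay: uniqueness,
characterization, uniform stability}, Lobachevskii J. Math. 43 (2022) no.6, 1492--1501 (arXiv:2204.08259).

\bibitem{I18}
Ignatiev M.Yu. {\it On an inverse Regge problem for the Sturm--Liouville operator with deviating argument},
J. Samara State Tech. Univ., Ser. Phys. Math. Sci. 22 (2018) no.2, 203--213.

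\bibitem{Boas}
Boas R.P. {\it Entire Functions}, Academic Press, New York, 1954.

\end{thebibliography}
\end{document}
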